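\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ep}{E_{\mathrm{p}}}
\newcommand{\Ed}{E_{\mathrm{d}}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\begin{document}
\title{The optimal protection of entanglement from loss and the limits of dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singlets stored in a noisy memory can be partially protected by diluting them
into weakly entangled states. It has remained open how much entanglement can
be saved by the best possible strategy. Here, we answer this question exactly
for amplitude damping, erasure, and photon loss. If the survival probability
is $\eta$, the optimal fraction of protected singlets is
$1/\lfloor1/\eta\rfloor$. In contrast, we prove that the optimal rate of
dilution into pure two-qubit states under amplitude damping is $\eta$. In
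particular, half of all singlets can be saved even if almost two thirds of the
stored excitations are lost. Our protocol rests on a converse to the monogamy
of entanglement: every distribution of entanglement among overlapping groups
of subsystems which respects monogamy can be realized asymptotically. For
arbitrary noise, we determine the rate of dilution in the limit of vanishing
entanglement and show that it can always be rounded up to the next unit
fraction. We also show that no noise has a protection rate strictly between
$1/2$ and $1$.
\end{abstract}
\maketitle

Entanglement shared by remote parties often has to be stored before it is
used, and any real quantum memory is noisy. After storage, some of the
original singlets can be regained by entanglement distillation, using local
operations and classical communication (LOCC)~\cite{Purification}. The parties
can also act before the noise. Goyal proposed to keep entanglement in many
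weakly entangled states~\cite{Goyal}. Miller, Scalici, Fellous Asiani, and
Streltsov took into account the cost of preparing such
states~\cite{Concentration}, and showed that diluting singlets reduces their
loss under dephasing~\cite{Miller}. They also introduced the \emph{entanglement
protection rate}, the largest fraction of singlets that any protocol can save.
They bounded it from below, and asked how dilution compares to quantum error
correction in general, and whether dilution into mixed states can do better.

The main difficulty lies in the regime of strong noise. If a memory loses at
least half of its content, its quantum capacity
vanishes~\cite{Erasure,Giovannetti}, and no error correcting code can store
even one qubit reliably. Distillation is still possible, and its rate per use
of a lossy channel is the subject of recent
progress~\cite{Falco,PirandolaLoss,PirandolaAD}. These results limit the
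number of channel uses or the energy. They do not determine the protection
rate, for which the limited resource is the initial entanglement.

In this article, we evaluate the protection rate for loss of any strength. It
is a staircase function of the survival probability. The threshold of quantum
error correction at $1/2$ is its first step, and further steps occur at $1/3$,
$1/4$, and so on. We then extend the analysis to arbitrary noise.

\medskip
\textbf{\emph{Protecting entanglement from amplitude damping. }}Alice and Bob
initially hold $n$ singlets. They use LOCC to prepare a state in which Bob has
$m$ systems, and each of these is then exposed to the noise $\Lambda$. Alice's
memory is perfect. Afterwards, they use LOCC again. Following~\cite{Miller},
the protection rate $\Ep(\Lambda)$ is the supremum of all $R$ for which
$\lfloor Rn\rfloor$ singlets can be obtained with fidelity tending to one as
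$n\rightarrow\infty$. The number $m$ is not restricted. Dilution into copies
of a pure state $\ket{\psi}$ is a special protocol of this kind, with rate
\begin{equation}
R_{\mathrm{dil}}(\psi)=\frac{\Ed(\openone\otimes\Lambda[\psi])}{S(\psi^{A})}.
\end{equation}
Here $\Ed$ is the distillable entanglement and $S$ is the von Neumann entropy.
Logarithms are taken to base 2, and all systems have finite dimension.

Consider amplitude damping $\Lambda_{\eta}$ with survival probability
$0<\eta\leq1$. Its Kraus operators are $\proj{0}+\sqrt{\eta}\proj{1}$ and
$\sqrt{1-\eta}\ket{0}\!\bra{1}$. As we prove in the Supplemental Material, the
best dilution into pure entangled two-qubit states gives
\begin{equation}
\sup_{\psi}R_{\mathrm{dil}}(\psi)=\eta.\label{eq:Dilution}
\end{equation}
The same rate is reached by detecting the losses with a dual-rail
code~\cite{Chuang}. One might therefore expect that, once error correction
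fails, no more than a fraction $\eta$ of the singlets can survive. Our main
result shows that this is false:
\begin{equation}
\Ep(\Lambda_{\eta})=\frac{1}{\lfloor1/\eta\rfloor}.\label{eq:Main}
\end{equation}
Thus, the rate is $1/k$ on the whole interval $1/(k+1)<\eta\leq1/k$. The step
$k=1$ is reached by standard error correction. For all $\eta<1/2$ other than
the points $1/k$, the optimal rate is strictly larger than that of dilution,
error detection, and error correction, see Table~\ref{tab:Rates}.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Survival probability $\eta$ & 0.6 & 0.5 & 0.4 & 0.34 & 0.26\\
\hline
Error correction by Bob & 1 & 0 & 0 & 0 & 0\\
Dilution, Eq.~(\ref{eq:Dilution}) & 0.6 & 0.5 & 0.4 & 0.34 & 0.26\\
Optimum, Eq.~(\ref{eq:Main}) & 1 & 1/2 & 1/2 & 1/2 & 1/3
\end{tabular}
\end{ruledtabular}
\caption{Fraction of singlets protected from amplitude damping.}
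\label{tab:Rates}
\end{table}

The upper bound in Eq.~(\ref{eq:Main}) is a direct consequence of
monogamy~\cite{Koashi}. For $\eta\leq1/k$, the environment can hold $k-1$
further systems, each in the same joint state with Alice as Bob's memory.
These $k$ systems cannot have more than $n$ singlets with Alice in total, and
details are given in the Supplemental Material. In the following, we will see
how this bound is achieved.

\medskip
\textbf{\emph{Sharing entanglement up to the monogamy limit. }}Suppose that Bob
encodes his halves of the $n$ singlets into $N$ systems, called shares. Let
$\mathcal{T}$ be any family of nonempty subsets of the shares. For each
$T\in\mathcal{T}$, we would like to recover $n_{T}\geq1$ singlets from the
shares in $T$ alone. Monogamy requires that the numbers $n_{T}$ of pairwise
disjoint sets add up to at most $n$. Up to a constant which does not depend on
$n$, this is the only restriction:

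\emph{Assume that
\begin{equation}
\sum_{T\in\mathcal{D}}n_{T}\leq n-|\mathcal{T}|\label{eq:Packing}
\end{equation}
for every subfamily $\mathcal{D}\subseteq\mathcal{T}$ of pairwise disjoint
sets. Then for any $p<1$ there is an encoding with the following property. For
each $T\in\mathcal{T}$, an operation on the shares in $T$, followed by one
classical message to Alice and her local correction, produces $n_{T}$ perfect
singlets with probability at least $p$.}

If any two sets in $\mathcal{T}$ intersect, all $n$ singlets can be recovered
by Gottesman's quantum secret sharing schemes~\cite{Gottesman}, see
also~\cite{Choi}. The new case is that of overlapping and disjoint sets
occurring together. There, related tasks face additional obstructions. A
dealer with two copies of an unknown state cannot serve an odd cycle of
successively disjoint sets, even if no cloning would be involved~\cite{Chien}.
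Odd cycles also restrict the entanglement between groups of
shares~\cite{Khanian}. Our protocol avoids such obstructions because Bob does
not decide which part of Alice's system he ends up entangled with. This part
is selected by the outcome of his measurement.

The encoding has two steps. For the first, let $\Omega$ be the set of tuples
$x=(x_{T})_{T\in\mathcal{T}}$, with $x_{T}$ an integer modulo $2^{n_{T}}$,
whose nonzero entries belong to pairwise disjoint sets. There are at most
$2^{|\mathcal{T}|}$ possible supports, and so Eq.~(\ref{eq:Packing}) gives
$|\Omega|\leq2^{n}$. We identify $\Omega$ with a subset of the $2^{n}$ basis
labels of $n$ qubits, and write $0$ for the zero tuple.

We now define a permutation $s_{T}$ of these labels. It adds 1 to $x_{T}$ if
$x\in\Omega$ and $x_{T'}=0$ for all $T'\neq T$ which intersect $T$. It fixes
all other labels. This condition involves neither $x_{T}$ nor the entries of
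sets disjoint from $T$. Hence, $s_{T}$ is a permutation of order $2^{n_{T}}$,
and
\begin{equation}
s_{T}s_{T'}=s_{T'}s_{T}\quad\text{for }T\cap T'=\emptyset.\label{eq:Commute}
\end{equation}
Up to local unitaries, the initial state is proportional to
$\sum_{a}\ket{a}\ket{a}$. Bob replaces $\ket{a}$ by the uniform superposition
of all permutations $\pi$ of the $2^{n}$ labels with $\pi(0)=a$. This is an
isometry, and the shared state becomes
\begin{equation}
\ket{\Xi}=\frac{1}{\sqrt{(2^{n})!}}\sum_{\pi}\ket{\pi(0)}^{A}\ket{\pi}^{B}.
\end{equation}

Let $L_{T}$ be the group generated by all $s_{T'}$ with $T'\cap T=\emptyset$.
For $l\in L_{T}$, the nonzero entries of $l(0)$ belong to sets disjoint from
$T$. The tuple $s_{T}^{z}l(0)$ therefore has the entry $z$ at $T$, and agrees
with $l(0)$ elsewhere. In particular, no nontrivial power of $s_{T}$ lies in
$L_{T}$, and by Eq.~(\ref{eq:Commute}) the two generate a direct product.
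Choose representatives $\pi_{c}$ of its left cosets. Every permutation can
then be written uniquely as
\begin{equation}
\pi=\pi_{c}\,s_{T}^{z}\,l,\label{eq:Decomposition}
\end{equation}
which splits Bob's register into three subsystems $c$, $z$, and $l$.

Let $\mathcal{M}_{T}$ be the channel which measures $c$, keeps $z$, and
discards $l$. If Bob applies $\mathcal{M}_{T}$ and announces $c$, Alice can
undo $\pi_{c}$. Before $l$ is discarded, the resulting state is proportional
to
\begin{equation}
\sum_{z,l}\ket{s_{T}^{z}l(0)}^{A}\ket{z,l}^{B}\cong
\Big(\sum_{z}\ket{z}\ket{z}\Big)\otimes\Big(\sum_{l}\ket{l(0)}\ket{l}\Big),
\end{equation}
where Alice has separated the entry at $T$ from the other entries. The first
factor contains $n_{T}$ perfect singlets.

The second step is to distribute Bob's register such that $\mathcal{M}_{T}$ can
be performed on the shares in $T$. Let $G_{T}$ be the group generated by three
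unitaries: the shift $\ket{\pi}\mapsto\ket{\pi s_{T}}$, which increments $z$,
and the diagonal clock operators of $z$ and $c$. If $T$ and $T'$ are disjoint,
their shifts commute by Eq.~(\ref{eq:Commute}). Moreover, $s_{T'}\in L_{T}$, so
the shift of $T'$ leaves $c$ and $z$ in Eq.~(\ref{eq:Decomposition})
unchanged. The same holds with $T$ and $T'$ exchanged. Thus, $G_{T}$ and
$G_{T'}$ commute elementwise. All these unitaries permute the basis up to roots
of unity, and so together they generate a finite group.

In the Supplemental Material we prove that these two properties are
sufficient. Whenever subgroups $G_{T}$ of a finite unitary group commute for
disjoint sets, there is an encoding in which each set $T$ can access the
subsystem defined by $G_{T}$, with success probability arbitrarily close to
one. In our case this access is the channel $\mathcal{M}_{T}$, which proves the
statement.

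\medskip
\textbf{\emph{Reaching the optimal protection rate. }}We now return to
amplitude damping, and set $k=\lfloor1/\eta\rfloor$, so that $\eta>1/(k+1)$.
Let $\mathcal{T}$ consist of all sets with more than $N/(k+1)$ shares. At most
$k$ of them are pairwise disjoint, and so Eq.~(\ref{eq:Packing}) holds with
\begin{equation}
n_{T}=\left\lfloor (n-2^{N})/k\right\rfloor .\label{eq:Yield}
\end{equation}
Bob stores a share of dimension $D$ in the subspace of $D$ qubits with exactly
one excitation. For states on this subspace,
\begin{equation}
\Lambda_{\eta}^{\otimes D}[\rho]=\eta\rho+(1-\eta)\proj{0}^{\otimes D}.
\end{equation}
Each share thus survives independently with probability $\eta$, and Bob finds
the set $T$ of surviving shares by counting excitations. He runs the recovery
for $T$, and sends $T$ and $c$ to Alice. By Hoeffding's inequality, the
protocol fails with probability at most
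\begin{equation}
1-p+\exp\left[-2N\left(\eta-\frac{1}{k+1}\right)^{2}\right].
\end{equation}
For $N=\lfloor\frac{1}{2}\log n\rfloor$ and $p=1-1/n$ this tends to zero,
while Eq.~(\ref{eq:Yield}) gives $n/k-O(\sqrt{n})$ singlets. This completes
the proof of Eq.~(\ref{eq:Main}). Note that the protocol needs no
communication before the noise, and only one message after it.

\medskip
\textbf{\emph{General noise and the role of mixed states. }}Let now $\Lambda$
be any channel, and let $\ket{0}$ and $\ket{1}$ be any two orthonormal input
states. For the dephasing examples in~\cite{Miller}, dilution into
$\ket{\psi_{\alpha}}=\cos\alpha\ket{00}+\sin\alpha\ket{11}$ was found to work
best for $\alpha\rightarrow0$. We evaluate this limit for all noise, although
$\Ed$ itself is not known in general. Write
$\Lambda_{ij}=\Lambda[\ket{i}\!\bra{j}]$, and let $P_{B}^{\perp}$ project onto
the kernel of $\Lambda_{00}$. Then
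\begin{equation}
\lim_{\alpha\rightarrow0}R_{\mathrm{dil}}(\psi_{\alpha})
=\Tr\left[P_{B}^{\perp}\Lambda_{10}\Lambda_{00}^{-1}\Lambda_{01}\right]
\equiv r,\label{eq:Limit}
\end{equation}
with the inverse taken on the support. For phase damping with
$\Lambda_{10}=\sqrt{1-\lambda}\ket{1}\!\bra{0}$ we obtain $r=1-\lambda$, and
for amplitude damping $r=\eta$. If $\Lambda_{00}$ has full rank, as for
depolarizing noise, then $r=0$ and extreme dilution saves nothing.

The number $r$ has a second meaning. A system of any dimension can be stored
under $\Lambda$ such that Bob recovers it with probability $r$ and knows when
he has succeeded, up to an arbitrarily small error. Storing the $N$ shares in
this way, the above protocol gives
\begin{equation}
\Ep(\Lambda)\geq\frac{1}{\lfloor1/r\rfloor}\label{eq:Rounding}
\end{equation}
whenever $r>0$. For every type of noise, the limiting rate of dilution can thus
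be rounded up to the next unit fraction. For erasure noise in any dimension
$d\geq2$, and for photon loss with any finite photon number cutoff, $r$ is the
survival probability $\eta$. The monogamy bound applies to these channels as
well, and so their protection rate is also given by Eq.~(\ref{eq:Main}).

The highest step of the staircase is universal. In terms of the quantum
capacity $Q$, every channel fulfills
\begin{equation}
\Ep(\Lambda)=1\ \text{ if }Q(\Lambda)>0,\quad
\Ep(\Lambda)\leq\tfrac{1}{2}\ \text{ if }Q(\Lambda)=0.\label{eq:Gap}
\end{equation}
Hence, error correction is optimal whenever it works at a positive rate, and
otherwise at least half of the singlets are lost. Finally, for every channel
\begin{equation}
\Ep(\Lambda)=\sup_{m,\psi}
\frac{\Ed(\openone\otimes\Lambda^{\otimes m}[\psi])}{S(\psi^{A})},
\label{eq:Pure}
\end{equation}
where $\ket{\psi}$ is a pure entangled state with $m$ systems on Bob's side.
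Mixed states therefore offer no advantage once pure states of several systems
are allowed. What limits the rate in Eq.~(\ref{eq:Dilution}) is the absence of
correlations between the diluted pairs. The proofs of these statements are in
the Supplemental Material.

\medskip
\textbf{\emph{Conclusions. }}We have determined the entanglement protection
rate for amplitude damping, erasure, and photon loss. It is the survival
probability rounded up to a unit fraction. Under amplitude damping which is too
strong for error correction, it exceeds the best pure two-qubit dilution by a
factor of up to $3/2$. The reason is that monogamy among disjoint sets of
shares is the only asymptotic constraint on the entanglement they can recover.

Our results concern the rate as defined in~\cite{Miller}, where memory is
free. The optimal protocol is far from practical: its first step already uses
about $n2^{n}$ qubits, and the second step many more. It is open whether the
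staircase can be reached with polynomially many qubits. It is also open whether
$\Ep$ is zero or a unit fraction for every channel, and what the optimal rate
is if both memories are noisy.

\section*{Supplemental Material}

\subsection{Distributing commuting subgroups among shares}

\subsubsection{Statement}

For a finite group $F$ of unitaries, define the channel
\begin{equation}
\mathcal{N}_{F}[\rho]=\frac{1}{|F|}\sum_{g,g'\in F}
\Tr[g\rho g'^{\dagger}]\ket{g}\!\bra{g'}.
\end{equation}
It is complementary to the twirl
$\rho\mapsto\sum_{g\in F}g\rho g^{\dagger}/|F|$. For any unitary $u$, the
definition implies two properties.
\begin{enumerate}
\item[(a)] $\mathcal{N}_{uFu^{\dagger}}[u\rho u^{\dagger}]$ becomes
$\mathcal{N}_{F}[\rho]$ under the relabeling
$\ket{ugu^{\dagger}}\mapsto\ket{g}$.
\item[(b)] If $u$ commutes with all elements of $F$, then
$\mathcal{N}_{F}[u\rho u^{\dagger}]=\mathcal{N}_{F}[\rho]$.
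\end{enumerate}
We say that some outputs of an encoding \emph{provide $\mathcal{N}_{F}$ with
probability $p$} if there is a decoder acting only on these outputs, such that
encoding and decoding together give the channel
$\rho\mapsto p\mathcal{N}_{F}[\rho]\oplus(1-p)\Tr[\rho]$. We will prove the
following.

\emph{Let $G$ be a finite group of unitaries on $\mathcal{H}$. Let $G_{T}$,
$T\in\mathcal{T}$, be subgroups which commute elementwise for disjoint sets.
For any $p<1$ there is a channel from $\mathcal{H}$ to $N$ finite-dimensional
shares such that, for every $T\in\mathcal{T}$, the shares in $T$ provide
$\mathcal{N}_{G_{T}}$ with probability at least $p$.}

This is what is needed in the main text. There, the twirl over $G_{T}$
dephases $c$ and completely depolarizes $z$. One dilation of this twirl copies
$c$ to the environment, moves $z$ to the environment, and replaces $z$ by half
of a maximally entangled state. Complementary channels are unique up to
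isometries, and so $\mathcal{M}_{T}$ can be obtained by processing the output
of $\mathcal{N}_{G_{T}}$.

The statement can be seen as a quantum counterpart of Zielonka's theorem on
distributed automata~\cite{Zielonka}. The proof repeats a randomizing step
until it succeeds, an idea familiar from Vaidman's nonlocal
measurements~\cite{Vaidman}. We also note that the definition of $s_{T}$, which
completes a partial permutation by fixed points, resembles the canonical
completion of~\cite{Haglund}. The only result we rely on is Theorem~8
of~\cite{Gottesman}, in the following form: \emph{for any family of pairwise
intersecting nonempty subsets of a finite set of players, a quantum system can
be encoded into one share per player such that each of these subsets can
recover it perfectly.}

\subsubsection{Requests and codes}

A \emph{request} is a pair $a=(T,F)$, where $T\in\mathcal{T}$ and $F$ is a
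conjugate of $G_{T}$ in $G$. Let $M$ be the number of requests, which is
finite. Two requests are \emph{separated} if their sets are disjoint and their
groups commute elementwise. Requests with the same set are never separated.
The group $G$ acts on requests by $u(T,F)=(T,uFu^{\dagger})$, and this action
preserves separation.

A \emph{label} is a set $J$ of requests, no two of which are separated. We
consider channels from $\mathcal{H}$ to finitely many registers, each carrying
a label. A request \emph{holds} all registers whose label contains it. Such a
channel is a \emph{$p$-code} if, for every request $(T,F)$, the registers it
holds provide $\mathcal{N}_{F}$ with probability $p$. A $0$-code exists
trivially.

It is enough to find $p$-codes with $p$ arbitrarily close to one. Indeed, for a
register with label $J$, the sets $T$ with $(T,G_{T})\in J$ intersect pairwise,
since disjoint sets would give separated requests. By Gottesman's theorem, the
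register can be distributed among the $N$ shares such that each of these sets
recovers it. We do this for every register, discarding those for which there
is no such set. The shares in $T$ then recover all registers held by
$(T,G_{T})$.

Any $p$-code can be brought into a normal form. Consider a register with label
$J$, where $|J|\geq3$. We apply Gottesman's theorem with the two-element
subsets of $J$ as players. For each $a\in J$, we authorize the collection of
pairs containing $a$. The collections of $a$ and $a'$ have the player
$\{a,a'\}$ in common, as required. We may thus assume that all labels have at
most two elements. Next, we give the empty label to the environment of a
Stinespring dilation, merge registers with equal labels, and pad the
dimensions. The code is then an isometry $V$ into registers $B_{J}$ of equal
dimension, one for each label with $|J|\leq2$.

\subsubsection{Increasing the success probability}

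Take a $p$-code $V$ in normal form, and fix a request $a_{0}=(T_{0},F_{0})$. We
will construct a code which serves $a_{0}$ with certainty, and all other
requests with probability $p$.

Let $\mathcal{S}$ be the set of requests separated from $a_{0}$. Every
$u\in F_{0}$ fixes $a_{0}$ and each element of $\mathcal{S}$. We call a label
$J$ \emph{movable} if $J\cap\mathcal{S}=\emptyset$. The group $F_{0}$ permutes
the movable labels. Let $\Sigma_{u}$ be the unitary which puts the content of
$B_{uJ}$ into $B_{J}$ for all movable $J$, and does not touch the other
registers. With one key register $K_{b}$ for each request $b\notin\mathcal{S}$,
define the isometry
\begin{equation}
V'\ket{\chi}=\frac{1}{\sqrt{|F_{0}|}}\sum_{u\in F_{0}}
\Big(\bigotimes_{b\notin\mathcal{S}}\ket{u}^{K_{b}}\Big)
\otimes\Sigma_{u}Vu\ket{\chi}.
\end{equation}
We assign new labels to the outputs:
\begin{equation}
\begin{array}{ll}
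K_{b}: & \{a_{0},b\},\\
B_{J},\ J\text{ movable}: & J\cup\{a_{0}\},\\
B_{J},\ J\text{ not movable}:\quad & \bigcup_{u\in F_{0}}uJ.
\end{array}
\end{equation}
The first two are valid labels by the definition of $\mathcal{S}$. In the third
case we have $J=\{a,b\}$ with $a\in\mathcal{S}$, where possibly $b=a$. The new
label consists of $a$ and the requests $ub$. The latter all have the same set,
so no two of them are separated. Also, $ub$ is not separated from $a=ua$,
because $b$ is not separated from $a$. The third label is therefore valid too.
We now give the decoders.

\textbf{The request $a_{0}$} holds all keys and all movable registers. It
undoes $\Sigma_{u}$, controlled on a key, and coherently resets all keys but
one. The global state is then
$|F_{0}|^{-1/2}\sum_{u}\ket{u}\otimes Vu\ket{\chi}$. Since $V$ is an isometry,
the channel to the remaining key is exactly $\mathcal{N}_{F_{0}}$.

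\textbf{A request $b=(T,F)\in\mathcal{S}$} holds all $B_{J}$ with $b\in J$, and
none of these has been moved. For an input $\rho$, they are in the same state
as in the old code with input $u\rho u^{\dagger}$, averaged over $u\in F_{0}$.
Since $u$ commutes with $F$, property (b) shows that the old decoder provides
$\mathcal{N}_{F}$ with probability $p$.

\textbf{Any other request $b=(T,F)$} measures $K_{b}$ and learns $u$, which is
uniformly distributed for every input. It can then find each old register
$B_{J}$ with $ub\in J$. If $J$ is movable, its content is now in
$B_{u^{-1}J}$, and $b\in u^{-1}J$. If $J$ is not movable, its content has
stayed in place, and the new label contains $u^{-1}ub=b$. So $b$ can run the
old decoder of $ub$. This gives
$\mathcal{N}_{uFu^{\dagger}}[u\rho u^{\dagger}]$ with probability $p$, and by
property (a) it can be converted into $\mathcal{N}_{F}[\rho]$.

Finally, the encoder chooses $a_{0}$ uniformly at random, and writes the choice
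into a classical register with label $\{b\}$ for every request $b$. After
merging and padding, the output registers are the same for all choices. The
result is a $p'$-code with
\begin{equation}
p'=\frac{1}{M}+\left(1-\frac{1}{M}\right)p.
\end{equation}
Starting from $p=0$ and repeating the construction $t$ times, we reach the
probability $1-(1-1/M)^{t}$. This tends to one, and the proof is complete.

\subsection{Upper bounds on protection rates}

\subsubsection{Monogamy bound}

The squashed entanglement is $\Esq(A|B)=\frac{1}{2}\inf I(A\!:\!B|C)$, with the
infimum taken over all extensions of the state. It is convex, does not
increase under LOCC, equals $S(\psi^{A})$ on pure states, and fulfills
$\Ed\leq\Esq\leq\frac{1}{2}I(A\!:\!B)$~\cite{Christandl}. It is asymptotically
continuous~\cite{Alicki} and monogamous~\cite{Koashi}:
\begin{equation}
\sum_{j=1}^{k}\Esq(A|B_{j})\leq\Esq(A|B_{1}\ldots B_{k}).\label{eq:Monogamy}
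\end{equation}
Consider protocols with rate $R$, and let $\omega_{n}$ be the state directly
after the noise. Monotonicity and continuity imply
\begin{equation}
R\leq\liminf_{n\rightarrow\infty}\Esq(\omega_{n})/n.\label{eq:Converse}
\end{equation}

Suppose that there is a channel with $k$ outputs whose marginal on each output
is $\Lambda$. Apply it to each of Bob's $m$ systems in place of $\Lambda$. This
gives a state of $AB_{1}\ldots B_{k}$ in which every $AB_{j}$ is in the state
$\omega_{n}$. As it arises from $n$ singlets by LOCC, the right-hand side of
Eq.~(\ref{eq:Monogamy}) is at most $n$. Thus $\Ep(\Lambda)\leq1/k$.

For amplitude damping with $\eta\leq1/k$, such a channel is given by the first
$k$ output qubits of the isometry
\begin{equation}
\ket{0}\mapsto\ket{0}^{\otimes k+1},\quad
\ket{1}\mapsto\sqrt{\eta}\sum_{j=1}^{k}\ket{e_{j}}+\sqrt{1-k\eta}\ket{e_{k+1}}.
\end{equation}
Here $\ket{e_{j}}$ has system $j$ in the state $\ket{1}$ and all others in
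$\ket{0}$. For erasure, the input is sent to output $j$ with probability
$\eta$, and every output which does not receive it shows the erasure flag. For
photon loss, beam splitters direct a fraction $\eta$ of the input to each
output. In all three cases $\Ep\leq1/\lfloor1/\eta\rfloor$.

\subsubsection{Dilution into two-qubit states}

We now prove Eq.~(\ref{eq:Dilution}). Let $\tau=\psi^{B}$ have the eigenvalues
$\epsilon\leq1/2$ and $1-\epsilon$. Set $\delta=\epsilon(1-\epsilon)$ and
$x=\braket{1|\tau|1}$, so that $x\geq\epsilon$. A direct calculation gives
\begin{equation}
\det\Lambda_{t}[\tau]=t\delta+t(1-t)x^{2}.
\end{equation}
As in~\cite{Takeoka,PLOB}, we divide the lost excitation equally between two
qubits $C$ and $C'$. With $t_{\pm}=(1\pm\eta)/2$, each of them is in the state
$\Lambda_{t_{-}}[\tau]$, while $BC$ and $BC'$ are in the state
$\Lambda_{t_{+}}[\tau]$ up to an isometry. Since $ABCC'$ is pure,
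\begin{align}
\Ed & \leq\tfrac{1}{2}I(A\!:\!B|C)=S(BC)-S(C)\nonumber \\
 & =f(t_{+}\delta+t_{+}t_{-}x^{2})-f(t_{-}\delta+t_{+}t_{-}x^{2}),
\label{eq:Balanced}
\end{align}
where $f(w)$ is the entropy of a qubit state with determinant $w$. Its
derivative is $f'(w)=2\,\mathrm{artanh}(y)/(y\ln2)$ with $y=\sqrt{1-4w}$, which
decreases with $w$. So $f$ is concave, and Eq.~(\ref{eq:Balanced}) is largest
for $x=\epsilon$. In terms of the binary entropy $h$, this means
$\Ed\leq g(t_{+})$ with $g(t)=h(t\epsilon)-h((1-t)\epsilon)$. The derivative
\begin{equation}
g'(t)=\epsilon\log\left[1+\frac{1-\epsilon}{\epsilon^{2}t(1-t)}\right]
\end{equation}
increases on $[1/2,1)$. Thus $g$ is convex on $[1/2,1]$, with $g(1/2)=0$ and
$g(1)=h(\epsilon)$. It follows that
$\Ed\leq\eta h(\epsilon)=\eta S(\psi^{A})$. By Eq.~(\ref{eq:Limit}), which is
proved below, the ratio $\eta$ is approached for $\alpha\rightarrow0$.

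\subsubsection{The gap and the sufficiency of pure states}

If $Q(\Lambda)>0$, Bob stores his $n$ qubits in a quantum code with vanishing
error, and so $\Ep=1$. Assume now that $Q(\Lambda)=0$. The coherent information
is an achievable rate~\cite{Devetak}. Hence $S(B)-S(AB)\leq0$ for the output of
$\Lambda^{\otimes m}$ on any pure state, which means $I(A\!:\!B)\leq S(A)$. A
state prepared from $n$ singlets by LOCC is a mixture of pure states with
Schmidt rank at most $2^{n}$. For each of them $S(A)\leq n$, and convexity
gives $\Esq(\omega_{n})\leq n/2$. Together with Eq.~(\ref{eq:Converse}), this
proves Eq.~(\ref{eq:Gap}).

Every ratio in Eq.~(\ref{eq:Pure}) is achieved by dilution into $\ket{\psi}$.
For the converse, take protocols with rate $R>0$. The final overlap with the
target state is linear in the state prepared before the noise. In the mixture
just described there is therefore a pure state $\ket{\psi_{n}}$ which performs
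at least as well, and $S(\psi_{n}^{A})\leq n$. We apply the hashing bound
$\Ed\geq S(B)-S(AB)$~\cite{Hashing} to the final state. By continuity of the
entropy and monotonicity of $\Ed$, we obtain
$\Ed(\openone\otimes\Lambda^{\otimes m}[\psi_{n}])\geq Rn-o(n)$, which proves
Eq.~(\ref{eq:Pure}).

\subsection{General noise}

Let $U$ be a Stinespring isometry of $\Lambda$ with output $B$ and environment
$E$, and set $\ket{\phi_{i}}=U\ket{i}$. Let $P_{B}$ and $P_{E}$ project onto
the supports of $\phi_{0}^{B}=\Lambda_{00}$ and $\phi_{0}^{E}$. On $B$ we define
\begin{equation}
Y=P_{B}^{\perp}\Lambda_{10}\Lambda_{00}^{-1}=P_{B}^{\perp}YP_{B}.
\end{equation}
The Schmidt decomposition of $\ket{\phi_{0}}$ shows that
$Y\ket{\phi_{0}}=P_{B}^{\perp}\otimes P_{E}\ket{\phi_{1}}$. The trace $r$ in
Eq.~(\ref{eq:Limit}) can thus be written as
\begin{align}
r & =\braket{\phi_{0}|Y^{\dagger}Y|\phi_{0}}
=\braket{\phi_{0}|Y^{\dagger}|\phi_{1}}\nonumber \\
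 & =\braket{\phi_{1}|P_{B}^{\perp}\otimes P_{E}|\phi_{1}}.\label{eq:r}
\end{align}

\subsubsection{Converting noise into erasure}

Assume $r>0$. We combine pulse-position encoding~\cite{Ding} with the spreading
of an excitation used in $W$-state codes~\cite{Faist}. Take $D$ blocks
$\mathcal{B}_{j}$ of $q$ systems each, and encode a $D$-dimensional system as
\begin{equation}
\ket{j}\mapsto\frac{1}{\sqrt{q}}\sum_{i\in\mathcal{B}_{j}}\theta_{i}\ket{e_{i}},
\label{eq:PPM}
\end{equation}
with arbitrary phase factors $\theta_{i}$ known to Bob. We will show that Bob
can decode such that the overall channel is within $O(q^{-1/4})$, in diamond
norm, of the erasure channel with survival probability $r$. The constant does
not depend on $D$ or on the phases.

Let $\ket{\Psi_{j}}$ be the state~(\ref{eq:PPM}) after the action of
$U^{\otimes Dq}$, and let $\ket{\Phi}=\ket{\phi_{0}}^{\otimes Dq}$. Define
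\begin{equation}
A_{j}=\frac{1}{\sqrt{rq}}\sum_{i\in\mathcal{B}_{j}}\theta_{i}Y_{i},\qquad
Z_{j}=\frac{1}{rq}\sum_{i\in\mathcal{B}_{j}}Y_{i}^{\dagger}Y_{i}.
\end{equation}
The operator $Z_{j}$ commutes with $P_{B}^{\otimes Dq}$. Let $\Pi_{j}$ project
onto the part of the range of $P_{B}^{\otimes Dq}$ on which
$Z_{j}\leq1+q^{-1/4}$, and set
\begin{equation}
W=(1+q^{-1/4})^{-1/2}\sum_{j}\ket{j}\otimes\Pi_{j}A_{j}^{\dagger}.
\end{equation}
Since $P_{B}YP_{B}=0$, we have
$\Pi_{j}A_{j}^{\dagger}A_{j'}\Pi_{j'}=\delta_{jj'}\Pi_{j}Z_{j}$. Hence
$WW^{\dagger}\leq\openone$, and $W$ is a valid Kraus operator. If it occurs,
Bob keeps the first register. Otherwise he declares an erasure.

We have $Y^{\dagger}\ket{\phi_{0}}=0$, and Eq.~(\ref{eq:r}) gives
$Y^{\dagger}\ket{\phi_{1}}=r\ket{\phi_{0}}+\ket{\chi}$ with
$\braket{\phi_{0}|\chi}=0$. It follows that
\begin{equation}
A_{j'}^{\dagger}\ket{\Psi_{j}}=\delta_{jj'}\Big(\sqrt{r}\ket{\Phi}
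+\frac{1}{q\sqrt{r}}\sum_{i\in\mathcal{B}_{j}}\ket{\chi_{i}}\Big),
\end{equation}
where $\ket{\chi_{i}}$ is $\ket{\Phi}$ with the $i$th factor replaced by
$\ket{\chi}$. These vectors are mutually orthogonal, so the second term has
norm $O(q^{-1/2})$. In the state $\ket{\Phi}$, the operator $Z_{j}$ has mean 1
and variance $O(1/q)$. Chebyshev's inequality gives
$\|(\openone-\Pi_{j})\ket{\Phi}\|=O(q^{-1/4})$. Altogether,
\begin{equation}
W\ket{\Psi_{j}}=\ket{j}\otimes\left(\sqrt{r}\ket{\Phi}+\ket{\xi_{j}}\right),
\quad\|\xi_{j}\|=O(q^{-1/4}).
\end{equation}
The error operator $\sum_{j}\proj{j}\otimes\ket{\xi_{j}}$ has norm
$\max_{j}\|\xi_{j}\|$. So the successful branch is within $O(q^{-1/4})$ of $r$
times the identity channel, and the POVM element of the other branch is within
$O(q^{-1/4})$ of $(1-r)\openone$. This proves the claim.

Storing each of the $N$ shares in this way adds an error $O(Nq^{-1/4})$ to the
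protocol of the main text, with $\eta$ replaced by $r$. As $q$ is arbitrary,
Eq.~(\ref{eq:Rounding}) follows.

\subsubsection{Dilution in the limit of vanishing entanglement}

It remains to prove Eq.~(\ref{eq:Limit}). Let $\epsilon=\sin^{2}\alpha$ and
$\rho=\openone\otimes\Lambda[\psi_{\alpha}]$, and note that
$S(\psi_{\alpha}^{A})=\epsilon\log(1/\epsilon)+O(\epsilon)$.

For the lower bound we may assume $r>0$. Fix a large $q$ and $0<\kappa<1$, and
take $Dq$ copies of $\rho$ with $D=\lfloor\kappa/(q\epsilon)\rfloor$. Alice
tests whether exactly one of her qubits is in the state $\ket{1}$. This happens
with probability
\begin{equation}
Dq\epsilon(1-\epsilon)^{Dq-1}\geq Dq\epsilon(1-\kappa).
\end{equation}
The position of the excitation consists of a block $j$ and a place within the
block. She measures the latter in the Fourier basis and announces the outcome.
Her operations commute with the noise. The result is therefore the same as if
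half of a maximally entangled state of rank $D$ had been stored using
Eq.~(\ref{eq:PPM}). Bob's decoder succeeds with probability at least
$r-O(q^{-1/4})$, and then returns this state up to trace distance
$O(q^{-1/4})$. The hashing bound and continuity of the entropy give, per copy,
\begin{equation}
\Ed(\rho)\geq\epsilon(1-\kappa)\left[\left(r-O(q^{-1/4})\right)\log D-O(1)\right].
\end{equation}
Taking $\epsilon\rightarrow0$, and afterwards $q\rightarrow\infty$ and
$\kappa\rightarrow0$, we obtain
$\liminf_{\alpha\rightarrow0}R_{\mathrm{dil}}(\psi_{\alpha})\geq r$.

For the upper bound, we use the logarithmic singularity of the
entropy~\cite{Siddhu}. For fixed states $\mu$ and $\tau$, first-order
perturbation theory of the eigenvalues gives
\begin{equation}
S((1-\epsilon)\mu+\epsilon\tau)=S(\mu)+w\,\epsilon\log\frac{1}{\epsilon}
+O(\epsilon),\label{eq:Singularity}
\end{equation}
where $w$ is the weight of $\tau$ on the kernel of $\mu$. Let
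$\rho'=P_{B}\rho P_{B}+P_{B}^{\perp}\rho P_{B}^{\perp}$. The state $\rho$ is
purified by $E$, which is in the state
$(1-\epsilon)\phi_{0}^{E}+\epsilon\phi_{1}^{E}$. So $S(\rho)$ has the
form~(\ref{eq:Singularity}) with $w=1-\braket{\phi_{1}|P_{E}|\phi_{1}}$. The
state $\rho'$ is purified by $E$ and a qubit which records $P_{B}$ or
$P_{B}^{\perp}$. So $S(\rho')$ has this form with the same constant term, and
with $w=1-\braket{\phi_{1}|P_{B}\otimes P_{E}|\phi_{1}}$. By Eq.~(\ref{eq:r}),
\begin{equation}
S(\rho')-S(\rho)=r\,\epsilon\log\frac{1}{\epsilon}+O(\epsilon).
\end{equation}

Next, we show that for a large constant $\nu$ and all $0<\epsilon\leq1/2$ the
state
\begin{equation}
\sigma=\frac{\rho'+\nu\epsilon\proj{1}\otimes P_{B}}{1+\nu\epsilon\Tr P_{B}}
\end{equation}
is separable. Its block on $P_{B}^{\perp}$ is proportional to the product
$\proj{1}\otimes P_{B}^{\perp}\Lambda_{11}P_{B}^{\perp}$. To the block on
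$P_{B}$ we apply the invertible filter $\proj{0}+(\nu\epsilon)^{-1/2}\proj{1}$
on Alice's side, which does not affect separability. Up to normalization, the
result is
\begin{equation}
(1-\epsilon)\proj{0}\otimes\Lambda_{00}+\proj{1}\otimes P_{B}+O(\nu^{-1/2}),
\end{equation}
uniformly in $\epsilon$. The leading part is a separable operator plus
$\frac{1}{2}\lambda_{\min}\openone\otimes P_{B}$, where $\lambda_{\min}$ is the
smallest nonzero eigenvalue of $\Lambda_{00}$. All Hermitian operators
sufficiently close to the identity are separable~\cite{Gurvits}, so this block
is separable for large $\nu$.

The relative entropy to any separable state is an upper bound on
$\Ed$~\cite{Limits}. Since $\sigma$ commutes with $P_{B}$ and
$\rho'\leq(1+\nu\epsilon\Tr P_{B})\sigma$, we arrive at
\begin{align}
\Ed(\rho)\leq S(\rho\|\sigma) & =S(\rho')-S(\rho)+S(\rho'\|\sigma)\nonumber \\
 & \leq r\,\epsilon\log\frac{1}{\epsilon}+O(\epsilon).
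\end{align}
This matches the lower bound and completes the proof of Eq.~(\ref{eq:Limit}).

\end{document}
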